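# Surface phase transition in frustrated magnetic thin films: exact ground state, two distinct transitions and a logarithmic law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monte Carlo and Green's function studies indicate that a ferromagnetic Heisenberg film with frustrated triangular surfaces loses its surface order before its interior order. We prove this for the classical model with any fixed number $N\ge3$ of layers, near the onset of the non-collinear surface structure. We first determine the ground state exactly. Every layer is canted, and this corrects the known formula for the critical surface interaction $J_s^c$. We then show that the surface has chiral long-range order at low temperature whenever $\delta=J_s^c-J_s>0$. For small $\delta$, this order disappears at a temperature of exact order $\delta/\ln(1/\delta)$, while ferromagnetic order persists up to a temperature bounded away from zero. In between there is a ferromagnetic phase in which the chiral and transverse correlations decay exponentially.

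## I. Introduction

A surface can order differently from the material beneath it, and it can have a phase transition of its own. Diep's review [1] describes these effects in frustrated films. Its central example of a surface transition, due to Ngo and Diep [2], is a ferromagnetic stack of triangular layers whose two outer layers have an antiferromagnetic interaction $J_s$.

Two results are reported for this film. First, below a critical value $J_s^c$ the surface spins form an "umbrella". The value of $J_s^c$ is calculated by keeping the interior spins along the easy axis. Second, heating produces a surface transition followed by a transition of the interior. The evidence comes from simulations and from a decoupling approximation for Green's functions.

Rigorous results exist for related systems. Examples are the order of the two-dimensional easy-axis ferromagnet [3] and the zero-temperature energy of chirality walls in the triangular XY antiferromagnet [4]. To our knowledge, the separation of the two transitions in the frustrated film has not been proved, and the shape of the surface transition line near $J_s^c$ has not been determined. In this paper we do both.

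Section II gives the exact ground state, and Section III states the result on the phase transitions. Section IV proves the ferromagnetic order and Section V the chiral order. Section VI treats the intermediate phase. Section VII contains concluding remarks.

## II. Surface spin structure

### A. Model

We stack $N\ge3$ triangular layers directly above one another. Each site $x$ carries a unit vector $\mathbf S_x=(u_x,z_x)$, where $u_x\in\mathbb C$ is the transverse component. The nearest-neighbor Hamiltonian is

$$H=-\sum_{\langle x,y\rangle}\big(J_{xy}\,\mathbf S_x\cdot\mathbf S_y+I_{xy}\,z_xz_y\big).\tag{1}$$

Here $(J_{xy},I_{xy})=(J_s,I_s)$ within the two surface layers and $(1,I)$ on all other bonds. We assume throughout that

$$0<I\le 3I_s\le I+\tfrac34 .\tag{2}$$

This includes $I=I_s=0.1$, the values used for the numerical ground state in [2]. Put $K=1+I$. We write $J_n$, $I_n$ and $K_n=J_n+I_n$ for the couplings within layer $n$, and also for the corresponding diagonal matrices.

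A *prism* $t$ consists of the $3N$ sites above an elementary triangle. They are labeled $(j,n)$, where $j\in\mathbb Z_3$ is the sublattice. Set $\|u\|_t^2=\sum_{x\in t}|u_x|^2$. Distances are measured parallel to the film.

Up to a constant, $H=\sum_th_t$, where $h_t$ counts in-layer bonds with weight $1/2$ and interlayer bonds with weight $1/6$. We normalize $\min h_t=0$. The surface chirality is

$$\kappa_t=\operatorname{sign}\operatorname{Im}\sum_j\bar u_{j,1}\,u_{j+1,1}.$$

### B. Non-collinear ground state

Define $\lambda>0$ by $2\cosh\lambda=8K+3$, and set

$$\varphi_n=\cosh\lambda\Big(n-\frac{N+1}2\Big),\qquad J_s^c=-\frac19\Big(K+6I_s-\frac{\varphi_2}{\varphi_1}\Big),\qquad \delta=J_s^c-J_s.\tag{3}$$

**Theorem 1.** *On a torus compatible with the three sublattices, the ground states for $\delta\le0$ are $z\equiv\pm1$. For $\delta>0$ they are exactly*

$$u_{j,n}=r_ne^{i(\theta\pm2\pi j/3)},\qquad z_{j,n}=\pm\zeta_n,\tag{4}$$

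*with $\theta$ and the two signs arbitrary. The profile $(r,\zeta)$ is unique and strictly positive. It satisfies $r_n=r_{N+1-n}$, and $r_n<\frac29r_{n-1}$ for $2\le n\le(N+1)/2$.*

*Proof.* We use the Lagrange multiplier method of Lyons and Kaplan [5] on one prism. Let $M$ be the adjacency matrix of the path $1,\dots,N$. For a diagonal matrix $\Lambda$, set

$$A_0=\Lambda-6J_n-M,\qquad A_1=A_2=\Lambda+3J_n-M,$$
$$B_0=\Lambda-6K_n-KM,\qquad B_1=B_2=\Lambda+3K_n-KM.$$

Let $\hat u_q=\frac13\sum_je^{-2\pi iqj/3}u_{j,\cdot}\in\mathbb C^N$, and define $\hat z_q$ likewise. The spins have unit length, so up to a constant

$$h_t=a_t(u)+b_t(z),\qquad a_t=\tfrac14\sum_q(\hat u_q,A_q\hat u_q),\qquad b_t=\tfrac14\sum_q(\hat z_q,B_q\hat z_q).\tag{5}$$

Suppose that $A_1\ge0$ and that $B_0\zeta=0$ for a positive vector $\zeta$. Then:

- $B_0\ge0$, with kernel spanned by $\zeta$, by the Perron–Frobenius theorem.
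- $B_1=A_1+(3I_n-IM)>0$, since the bracket is irreducibly diagonally dominant by (2).
- $A_0=B_0+6I_n+IM\ge6\min_nI_n$. This follows by evaluating the right side on the lowest eigenvector of $A_0$, which is positive.

For $\delta\le0$, choose $\Lambda$ so that $B_0$ annihilates $\zeta\equiv1$. The diagonal entries of $A_1$ are then $K+9J_s+6I_s$ at the surfaces and $8K+3$ inside. At $\delta=0$ we have $A_1\varphi=0$, so $A_1\ge0$. For $\delta<0$ it follows that $A_1>0$.

For $\delta>0$, minimize the energy per column of (4),

$$\sum_n\big(\tfrac32J_nr_n^2-3K_n\zeta_n^2\big)-\sum_{n<N}\big(r_nr_{n+1}+K\zeta_n\zeta_{n+1}\big),\qquad r_n^2+\zeta_n^2=1.$$

Taking absolute values does not raise this energy, so there is a minimizer with $r,\zeta\ge0$. Its Lagrange equations are $A_1r=0$ and $B_0\zeta=0$. Hence each of $r$ and $\zeta$ is either zero or strictly positive.

The case $r=0$ is excluded because the Hessian there is the preceding $A_1$, which now has a negative eigenvalue. The case $\zeta=0$ is excluded because turning an interior layer to the $z$ axis changes the energy by $\frac12-3K<0$. Thus $r,\zeta>0$ and $A_1\ge0$.

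In an interior layer, $B_0\zeta=0$ gives $\Lambda_n>6K$. Therefore

$$r_{n-1}+r_{n+1}=(\Lambda_n+3)r_n>9r_n.\tag{6}$$

The zeros of $a_t+b_t$ have the form $u_{j,n}=\alpha_jr_n$, $z_{j,n}=s\zeta_n$, with $\sum_j\alpha_j=0$. By (6), $r$ is not constant, so the unit length of the spins forces $|\alpha_j|=|s|=1$. This is (4). At $\delta=0$, the same argument with $\varphi$ in place of $r$ forces $\alpha=0$. For $\delta<0$, $u=0$ directly.

Two columns of such a prism determine the third, so the pattern extends uniquely over the film. Uniqueness makes the profile symmetric, and (6) then gives its decay. ∎

The formula of [1,2] gives $J_s^c=-(K+6I_s)/9$. The extra term in (3) comes from the canting of the interior. For $I=I_s=0.1$, the value $-0.1889$ becomes $-0.1786$ for $N=4$, and $-0.1794$ as $N\to\infty$.

The number $-0.1889$ is quoted in [1,2] together with $I_s=-0.1$, but their formula yields it only for $I_s=+0.1$. The negative sign, which is also stated for their finite-temperature data, gives a different problem. For $N=4$ and $I=-I_s=0.1$, the vector $v=(2,1,1,2)$ has $(v,A_0v)=-0.4$. The state $z\equiv1$ is then unstable for every $J_s$.

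### C. Energy of deviations

Fix any $\delta_1>0$ and let $0\le\delta\le\delta_1$. From now on, $c$ and $C$ denote positive constants depending only on $N,I,I_s,\delta_1$.

Call $u$ *soft* if $u_{j,n}=\alpha_jr_n$ with $\sum_j\alpha_j=0$, where $r$ is replaced by $\varphi$ at $\delta=0$. The matrices $A_1$ and $B_0$ are tridiagonal, with bounded diagonals and fixed nonzero off-diagonal entries. Their spectral gaps are therefore uniformly positive, and the entries of each null vector are uniformly comparable. Consequently

$$a_t(u)\asymp\operatorname{dist}_t(u,\text{soft fields})^2,\qquad b_t(z)\asymp\operatorname{dist}_t(z,\mathbb R\zeta)^2,\qquad\zeta_n\ge c.\tag{7}$$

Let $u^t$ be the soft field closest to $u$ on $t$. Two columns determine a soft field, so prisms $t,t'$ sharing a side satisfy

$$\|u^t-u^{t'}\|_t^2\le C\big(a_t(u)+a_{t'}(u)\big).\tag{8}$$

Write $a(u)=\sum_ta_t(u)=\frac12(u,\mathbf Au)$. The Fourier symbol of $\mathbf A$ is $\frac{\gamma+3}9A_0+\frac{6-\gamma}9A_1$, where $\gamma(k)\in[-3,6]$ is the symbol of the triangular adjacency matrix. Its lowest eigenvalue is comparable to $\gamma+3$, which vanishes quadratically at two points. Hence, for $s\ge0$ and small $T>0$,

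$$(\mathbf A+2T)^{-1}(x,x)\le C\ln\frac1T,\qquad\sum_{x\in t}e^{-s\mathbf A}(x,x)\ge\frac c{1+s}.\tag{9}$$

The dependence of the energy on $\delta$ is

$$h_t=h_t\big|_{\delta=0}-\delta s_t+\text{const},\qquad s_t=\tfrac14\sum_{\text{surface bonds in }t}|\mathbf S_x-\mathbf S_y|^2.\tag{10}$$

Let $d_t$ be the distance on $t$ from $u$ to the set of transverse fields in (4).

**Lemma 1.** *At $\delta=0$ we have $h_t\ge c\|u\|_t^4$. For $\delta>0$ we have $r_n^2\asymp\delta$ and*

$$b_t+\delta a_t\ge c\,\delta\,d_t^2.\tag{11}$$

*Proof.* By (7), $\zeta_2^2z_{j,1}^2-\zeta_1^2z_{j,2}^2=O(\sqrt{b_t})$. With $\sigma^2=\zeta_2^2-\zeta_1^2$, this reads

$$\zeta_2^2|u_{j,1}|^2-\zeta_1^2|u_{j,2}|^2-\sigma^2=O(\sqrt{b_t}).\tag{12}$$

At $\delta=0$, inserting $u^t$ gives $|\alpha_j|^2(\varphi_1^2-\varphi_2^2)=O(\sqrt{h_t})$. This proves the first claim.

Now omit the constant in (10). A trial umbrella with profile $c\sqrt\delta\,\varphi$ has energy at most $-c'\delta^2$. The ground state therefore satisfies $cr_1^4-C\delta r_1^2\le-c'\delta^2$. Hence $r_n^2\asymp\delta$ and $\sigma^2=r_1^2-r_2^2\asymp\delta$.

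By (12), the uniformly Lipschitz function

$$\Psi_j(u)=\zeta_2|u_{j,1}|-\big(\sigma^2+\zeta_1^2|u_{j,2}|^2\big)^{1/2}$$

is $O(\sqrt{b_t/\delta})$. On the soft field $u^t$, the left side of (12) equals $(|\alpha_j|^2-1)\sigma^2$, so $|\Psi_j(u^t)|\ge c\sqrt\delta\,\big||\alpha_j|-1\big|$. Thus

$$\delta\sum_j(|\alpha_j|-1)^2\le C(a_t+b_t/\delta).$$

It remains to see that this sum controls the squared distance of $\alpha$ from the unit $120^\circ$ patterns. For large $\alpha$ this is clear. For bounded $\alpha_j=\psi_+e^{2\pi ij/3}+\psi_-e^{-2\pi ij/3}$, it follows from

$$\sum_j(|\alpha_j|^2-1)^2=3(|\psi_+|^2+|\psi_-|^2-1)^2+6|\psi_+\psi_-|^2.\qquad∎$$

## III. Surface phase transition

Put $\beta=1/T$. Let $\mu$ be any Gibbs state of the infinite film that is invariant under lattice translations. Such states exist by compactness.

**Theorem 2.** *There are $T_0,c_1,c_2>0$, depending only on $N,I,I_s,\delta_1$, such that the following hold for $0<T\le T_0$, $0\le\delta\le\delta_1$ and every such $\mu$.*

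*(a) The film is ferromagnetic: $\mu(z_xz_y)\ge c$ for all $x,y$.*

*(b) If $\delta\ge c_2T\ln(1/T)$, the surface has chiral long-range order: $\mu(\kappa_t\kappa_{t'})\ge\frac12$ for all $t,t'$.*

*(c) If $\delta\le c_1T\ln(1/T)$, then for all $x\in t$ and $y\in t'$,*

$$|\mu(\kappa_t\kappa_{t'})|+|\mu(u_x\cdot u_y)|\le T^{-C}e^{-c\sqrt T\,|t-t'|}.$$

At high temperature the Gibbs state is unique and has no long-range order [6]. For small $\delta>0$, the film therefore has three regimes: chiral and ferromagnetic, ferromagnetic only, and paramagnetic.

Let $T_{\rm surf}$ be the supremum of the temperatures below $T_0$ with chiral long-range order. Let $T_{\rm film}$ be the supremum of all temperatures with ferromagnetic order. Then, for small $\delta$,

$$\boxed{\ \frac{c\,\delta}{\ln(1/\delta)}\le T_{\rm surf}\le\frac{C\,\delta}{\ln(1/\delta)}<T_0\le T_{\rm film}.\ }\tag{13}$$

The physical origin of the logarithm is the fluctuation of the soft modes, of size $T\ln(1/T)$, which competes with $r_1^2\asymp\delta$. The same mechanism is familiar in the weakly interacting two-dimensional Bose gas [7]. The next three sections prove the theorem, with $T$ always small.

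## IV. Ferromagnetic order of the film

We need a chessboard estimate [8]. The usual torus geometry is awkward for triangular blocks; see [9, Sec. 5.4]. We work directly with infinite-volume states, as was done on hypercubic lattices in [10,11].

Tile the plane by triangular *blocks* $Q$ of integer side $\ell$, bounded by lattice lines. Let $g$ be a bounded function of the spins above a block, invariant under the symmetries of the triangle. Write $g_Q$ for its copy on $Q$. Let $p(g)$ be the limiting logarithm of the partition function per block for the weight $\exp(-\beta\sum_th_t+\sum_Qg_Q)$.

**Lemma 2.** *For every finite set $\mathcal A$ of blocks,*

$$\mu\Big(\exp\sum_{Q\in\mathcal A}g_Q\Big)\le e^{|\mathcal A|(p(g)-p(0))}.$$

*Proof.* For a pattern $w_Q\in\{0,1\}$, let $Z_D(w)$ be the partition function of a union $D$ of blocks, with $g_Q$ replaced by $w_Qg_Q$. Put

$$X_D(w)=\ln Z_D(w)-\sum_{Q\in D}p(w_Qg).$$

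This quantity is additive when $D$ is cut, up to an error proportional to the length of the cut. For a translation-invariant class $\mathcal W$ of patterns, let $e(\mathcal W)$ be the upper limit of $\sup_{w\in\mathcal W}X_D(w)/|D|$ over large rhombi. By cutting, it does not depend on their orientation, and it also bounds the upper limit over large rectangles.

Fix a lattice direction. The centers of the blocks have equally spaced coordinates along it. Let $\mathcal W_k$ consist of the patterns which, for one of the three directions, depend only on this coordinate and are constant on consecutive runs of $2^k$ values. Cutting into rhombi of side about $2^{k/2}$ gives $e(\mathcal W_k)=O(2^{-k/2})$.

Divide a rhombus of side $L$ into rows. Row $i$ defines a transfer operator $\mathsf T_i$ between the spins on its two sides, and

$$Z_D(w)\le\prod_i\|\mathsf T_i\|\le\prod_i\big[\operatorname{tr}(\mathsf T_i\mathsf T_i^*)^L\big]^{1/2L}.$$

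Up to a factor $e^{O(L)}$, each trace is the partition function of a rectangle filled with reflections of row $i$. The reflected pattern belongs to $\mathcal W_0$. Therefore $e(\text{all patterns})\le e(\mathcal W_0)$.

Now let $w\in\mathcal W_k$, and take the rows in a different lattice direction. Along such a row, the old coordinate changes only at every second block. The reflected patterns thus belong to $\mathcal W_{k+1}$, and $e(\mathcal W_k)\le e(\mathcal W_{k+1})$. Letting $k\to\infty$ gives $e(\text{all patterns})\le0$.

Let $Y$ be the variable in the lemma and $y$ the claimed bound. Place $n$ disjoint translates $Y_i$ on a fixed coarse grid in a large rhombus. Boundary conditions contribute only $e^{o(n)}$, so

$$\mu\Big(\prod_{i\in S}Y_i\Big)\le y^{|S|}e^{o(n)}$$

uniformly in the subset $S$. For $s>0$, expansion and Jensen's inequality give

$$e^{n\mu(\ln(1+sY))}\le\mu\Big(\prod_i(1+sY_i)\Big)\le(1+sy)^ne^{o(n)}.$$

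Let $n\to\infty$ and then $s\to0$. ∎

Take $\ell=1$ and $g=\beta h_t/2$. With normalized single-spin measures, $p(g)\le0$. Restricting every spin to within distance $T$ of a ground state gives $p(0)\ge-C\ln\beta$. Hence

$$\mu(h_t\ge E\text{ for all }t\in\mathcal A)\le\big(\beta^Ce^{-\beta E/2}\big)^{|\mathcal A|}.\tag{14}$$

*Proof of Theorem 2(a).* Suppose $h_t$ is below a small constant. By (7) and the decay of the profile, $|u_{j,2}|\le\frac13$. By (7) again, all $z_x$ in $t$ have one sign and modulus at least $c$.

By (14) and the Peierls count of circuits, any two sites are joined by a chain of such prisms with probability $1-O(T)$. On this event $z_xz_y\ge c^2$. ∎

## V. Chiral order of the surface

Assume $\delta\ge c_2T\ln\beta$ with $c_2$ large. Estimate (14) is too weak in this range. We use a Peierls argument for blocks at the scale of the correlation length, an idea from the two-dimensional $\phi^4$ theory [12].

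Take $\ell=2\lceil\delta^{-1/2}\rceil$ and define

$$D_Q=\min_{u'\text{ soft}}\sum_{t\in Q}\|u-u'\|_t^2,\qquad F_Q=D_Q+\sum_{t\in Q}d_t^2.$$

**Lemma 3.** *For a small constant $c'$, the function $g_Q=c'\beta\delta F_Q$ satisfies $p(g)-p(0)\le C\ln\beta$. The constants do not depend on $c_2$, once $c_2$ is large.*

*Proof.* We work on a large torus with $V$ columns and compare both partition functions with

$$Z_G=(4\pi)^{-NV}\int_{\mathbb C^{NV}}e^{-\frac\beta2(u,(\mathbf A+2T)u)}\,du.$$

*Upper bound.* Choose $\theta\le\frac12$ with $0<\theta\delta_1\le\frac14$. By (11), for some $c_*>0$,

$$h_t\ge(1-\theta\delta)a_t+\tfrac12b_t+3c_*\delta d_t^2.$$

By (8) and the discrete Poincaré inequality, $D_Q\le C\ell^2\sum_{t\in Q}a_t$. Define a matrix $X$ by

$$\tfrac12(u,Xu)=\theta\delta\,a(u)+c'\delta\sum_QD_Q.$$

For small $c'\le c_*$ we have $0\le X\le\mathbf A/2$ and $X\le C\delta$. The integrand of $Z(g)$ is at most

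$$\exp\Big[-\frac\beta2(u,(\mathbf A-X)u)-\frac\beta2\sum_tb_t-2c_*\beta\delta\sum_td_t^2\Big].\tag{15}$$

Fix $\bar r<1$ larger than $\sup_{\delta\le\delta_1}r_1$, and call a site *large* if $|u_x|>\bar r$. A prism containing a large site has $d_t\ge c$.

We first sum over the signs of the $z_x$. By (7), opposite signs at two neighboring sites that are not large force $b_t\ge c$. Summing along a spanning tree therefore replaces the $b_t$ term of (15) by at most

$$2(1+e^{-c\beta})^{NV}C^{\#\text{large sites}}.$$

The remaining single-site measure is $du/(4\pi|z|)$. At sites that are not large, $1/|z|\le e^{C|u|^2}$. At large sites with $|u|\le1-T$, we have $1/|z|\le\beta^{1/2}$. On the annulus $1-T<|u|<1$, a radial change of variable makes the density constant and $O(\beta^{1/2})$. This change moves $u_x$ by at most $T$, so it changes the exponent by $O(1)$.

Each large site thus costs at most $C\beta^{1/2}$. Half of the last term of (15) absorbs this cost, because $\beta\delta\ge c_2\ln\beta$. Since $\|u\|_t^2\le2d_t^2+C\delta$, the other half absorbs the factors $e^{C|u_x|^2}$ and supplies $e^{-\sum|u_x|^2}$, at a total cost $e^{C\delta V}$.

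We may now extend the integral to $\mathbb C^{NV}$. With $G=(\mathbf A+2T)^{-1}$, (9) gives

$$\ln\frac{Z(g)}{Z_G}\le C\delta V-\ln\det(1-GX)\le C\delta V+2\operatorname{tr}GX\le C\delta V\ln\beta.$$

*Lower bound.* Write $u=u^0+\xi$ for a ground state $u^0$. Restrict to $z>0$, and restrict every real coordinate of $\xi$ to a small fixed interval $[-c,c]$. Then

$$a_t(u)=a_t(\xi),\qquad b_t(z)=b_t(z-\zeta)\le C\sum_{x\in t}\big(\delta|\xi_x|^2+|\xi_x|^4\big).$$

Thus $Z(0)/Z_G\ge\mathbb E\prod_if(\xi_i)$. Here the product runs over the real coordinates of the Gaussian field defining $Z_G$, and

$$f(y)=\mathbf 1_{|y|\le c}\,e^{-C\beta(\delta y^2+y^4)}.$$

Šidák's inequality [13] states that $\mathbb P(|\xi_i|\le s_i\ \forall i)\ge\prod_i\mathbb P(|\xi_i|\le s_i)$ for every centered Gaussian vector. Integrating over the level sets of $f$ gives $\mathbb E\prod f(\xi_i)\ge\prod\mathbb Ef(\xi_i)$.

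By (9), each variance is at most $v=CT\ln\beta\le C\delta$. Chebyshev's and Jensen's inequalities give

$$\ln\mathbb Ef(\xi_i)\ge-C(v+\beta\delta v+\beta v^2)\ge-C\delta\ln\beta.$$

The torus has $2V/\ell^2\asymp\delta V$ blocks, so the two bounds prove the lemma. ∎

*Proof of Theorem 2(b).* For each lattice point $p$, let $Q_p$ be the translate by $p$ of a fixed block. It contains $\ell^2$ prisms. Call it *good* if $F_{Q_p}\le\eta\ell^2\delta$, where $\eta$ is a small constant.

On a good block, the triangle inequality gives a ground state $u^0$ for which the average of $\|u-u^0\|_t^2$ is at most $9\eta\delta$. Label the block by the chirality of $u^0$. Ground states of opposite chirality are at distance at least $c\sqrt\delta$. Two good blocks at graph distance at most $\ell/2$ share a quarter of their prisms, so they have the same label when $\eta$ is small.

The blocks indexed by a triangular grid of spacing $\ell/2$ belong to four tilings. By Lemmas 2 and 3, any $k$ of them are all bad with probability at most

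$$\big(\beta^Ce^{-c\eta\beta\delta}\big)^{k/4}\le T^k,$$

provided $c_2$ is large. Every lattice point is within $\ell/2$ of the grid. The Peierls argument therefore shows that any two blocks $Q_p,Q_{p'}$ are good and have the same label with probability $1-O(T)$.

If $\kappa_t$ differs from the label of a good block containing $t$, then $\|u-u^0\|_t^2\ge c\delta$. This occurs for at most a fraction $C\eta$ of its prisms. Each of the two orientations accounts for at least a quarter of the prisms of a block. By translation invariance, each given $t$ therefore lies in some $Q_p$ with

$$\mu(Q_p\text{ is good and }\kappa_t\ne\text{its label})\le C\eta.$$

Hence $\mu(\kappa_t\kappa_{t'})\ge1-C\eta-O(T)\ge\frac12$. ∎

## VI. Disordered surface on an ordered film

Now let $0\le\delta\le c_1T\ln\beta$ with $c_1\le1$. In this section $a_t$, $b_t$ and $\mathbf A$ are those at $\delta=0$, and we use (10). Put $\varepsilon=T^{1/5}$, so that $\delta,T\le\varepsilon^2$.

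The energy is not convex near $u=0$. We first show that thermal fluctuations nevertheless produce a mass when the transverse components are $O(\varepsilon)$. We then remove this restriction.

### A. Small transverse components

Choose a smooth convex function $\Omega$ with $\Omega=0$ on $[0,1]$ and $\Omega'=1$ on $[4,\infty)$. Set

$$\rho_t=\|u\|_t^2,\qquad W_t=\varepsilon^2\,\Omega(\rho_t/\varepsilon^2).$$

Choose also a smooth convex radial wall $W(u)$ on $|u|<4\varepsilon$. It vanishes for $|u|\le3\varepsilon$, diverges like $1/(4\varepsilon-|u|)$, and is defined to be $+\infty$ outside the disc.

Let $\mathcal F$ be a set of prisms with finite complement. Their sites are called *frozen*, and all other sites are *free*. With $z_x=\sqrt{1-|u_x|^2}$, define

$$\mathcal H=\sum_{t\notin\mathcal F}(h_t+W_t)+\sum_{x\text{ free}}\big(W(u_x)+T\ln z_x\big),\qquad\mathcal Z=\int e^{-\beta\mathcal H}\prod_{x\text{ free}}du_x.$$

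The frozen values entering $\mathcal H$ are arbitrary in the disc $|u|<4\varepsilon$. We set $u=0$ at the remaining frozen sites.

**Lemma 4.** *If $c_1$ is small, then for frozen sites $x,y$,*

$$|\partial_x\partial_y\ln\mathcal Z|\le C\beta^2e^{-m|x-y|},\qquad m=c\sqrt T,$$

*uniformly in $\mathcal F$ and in the frozen values.*

*Proof.* Let $\nu\propto e^{-\beta\mathcal H}$, and let $L=-T\Delta+\nabla\mathcal H\cdot\nabla$ act on the free variables. The density vanishes to infinite order at the walls, so integration by parts has no boundary terms. The Helffer–Sjöstrand formula [14] is

$$\operatorname{Cov}_\nu(f,f')=T\,\nu\big[\nabla f\cdot(L+\mathcal H'')^{-1}\nabla f'\big].\tag{16}$$

We shall prove that every vector field $v(u)$, extended by zero on frozen sites, satisfies

$$\mathcal E(v):=\nu\Big[T\sum_x|\nabla v_x|^2+\mathcal H''(v,v)\Big]\ge T\,\nu\Big[\sum_x|v_x|^2\Big].\tag{17}$$

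For a function $f$ of the prisms, write $\langle f\rangle=\sum_tf_t\|v\|_t^2$. Put $\pi_t=\Omega'(\rho_t/\varepsilon^2)$ for $t\notin\mathcal F$, and $\pi_t=1$ for $t\in\mathcal F$.

*Step 1: the Hessian.* We have $b_t(z)=b_t(z-1)$ and $z-1=-|u|^2/2+O(|u|^4)$. The leading term of $b_t$ is therefore $\frac14b_t(|u|^2)$. Its second derivative in the direction $v$ is

$$2b_t(u\cdot v)+b_t(|u|^2,|v|^2),$$

where $b_t(\cdot,\cdot)$ is the associated bilinear form. The first term is nonnegative.

Suppose that $u=\alpha_j\varphi_n$ and $v=\alpha'_j\varphi_n$ are soft. Let $m_q,m_q'$ be the Fourier coefficients of $|\alpha_j|^2,|\alpha'_j|^2$. Then $|m_1|=|\psi_+\psi_-|\le m_0/2$, and likewise for $m'$. With $k_q=(\varphi^2,B_q\varphi^2)>0$, we obtain

$$b_t(|u|^2,|v|^2)\ge\tfrac14\big(k_0-\tfrac12k_1\big)m_0m_0'.$$

We claim that $k_1<2k_0$. Since $\varphi_2/\varphi_1\le2/11$, (2) and (3) give $K_1=K_N\le0$ at $\delta=0$. Hence

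$$k_1-k_0=9\sum_nK_n\varphi_n^4\le9K\sum_{1<n<N}\varphi_n^4.$$

Each interior layer $n$ has a neighbor where $\varphi$ is at least $5\varphi_n$, and distinct $n$ give distinct bonds. Thus

$$k_0=K\sum_n(\varphi_n^2-\varphi_{n+1}^2)^2\ge24^2K\sum_{1<n<N}\varphi_n^4,$$

which proves the claim.

For general $u,v$, split off the soft parts and use (7) and Young's inequality. This gives

$$b_t(|u|^2,|v|^2)\ge\big(c\rho_t-Ca_t(u)\big)\|v\|_t^2-C\rho_ta_t(v).$$

Higher-order terms contribute $O(\rho_t^2)\|v\|_t^2$. Since $\rho_t\le C\varepsilon^2$, and $\Omega$ and $W$ are convex, there are $c_0,C_0>0$ with

$$\mathcal H''(v,v)\ge a(v)+\big\langle c_0\rho-C_0\,a_\bullet(u)+2\pi-C(\delta+T)\big\rangle.\tag{18}$$

Here $a_\bullet(u)$ denotes the function $t\mapsto a_t(u)$.

*Step 2: spatial averaging.* For $R\ge1$ set

$$[f]_R(t)=\sum_{t'}R^{-2}e^{-|t-t'|/R}f_{t'}.$$

Applying (8) along a shortest path of prisms gives

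$$\|v\|_t^2\le C\|v\|_{t'}^2+C|t-t'|\sum_{t''\in\text{path}}a_{t''}(v).$$

Choose the paths covariantly under translations, and sum over $t,t'$. For $f\ge0$ we obtain

$$\langle[f]_R\rangle\le C\langle f\rangle+CR^2\|f\|_\infty a(v),\qquad\langle f\rangle\le C\langle[f]_R\rangle+CR^2\|f\|_\infty a(v),\tag{19}$$

with $C$ independent of $R$.

*Step 3: the thermal mass.* Expanding $\nu|\nabla f-f\nabla g|^2\ge0$ gives

$$T\,\nu|\nabla f|^2\ge\nu\big[f^2(Lg-T|\nabla g|^2)\big].\tag{20}$$

The use of such weights to improve a Hessian bound is known; see [15]. For each prism we choose

$$g_t=\Gamma g_t^{(1)}-c_0g_t^{(2)},\qquad g_t^{(1)}=\sum_xR^{-2}e^{-|t-x|/R}|u_x|^2,\qquad g_t^{(2)}=\int_0^\tau\|e^{-s\mathbf A}u\|_t^2\,ds.$$

The constants $\Gamma,R$ will be fixed in Step 5, and $\tau\ge2R$ will be a small power of $\beta$.

We first compute with $L_0=-T\Delta+\mathbf Au\cdot\nabla$, acting on all sites. Let $\omega$ be the weight in $g_t^{(1)}$. Its relative variation on a prism is $O(1/R)$. Cauchy–Schwarz for the nonnegative forms $a_{t'}$ gives

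$$\mathbf Au\cdot\nabla g_t^{(1)}=4\sum_{t'}a_{t'}(u,\omega u)\ge2[a_\bullet(u)]_R-CR^{-2}[\rho]_R,\qquad\Delta g_t^{(1)}\le C.$$

For the second function, differentiation in $s$ and (9) give

$$\mathbf Au\cdot\nabla g_t^{(2)}=\rho_t-\|e^{-\tau\mathbf A}u\|_t^2\le\rho_t,\qquad\Delta g_t^{(2)}=4\int_0^\tau\sum_{x\in t}e^{-2s\mathbf A}(x,x)\,ds\ge c\ln\tau.$$

Therefore

$$L_0g_t\ge T(c\ln\tau-C\Gamma)+2\Gamma[a_\bullet(u)]_R-C\Gamma R^{-2}[\rho]_R-c_0\rho_t.\tag{21}$$

*Step 4: passage from $L_0$ to $L$.* Let $\chi$ be a smooth cutoff equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Put $\tilde u_x=\chi(|u_x|/\varepsilon)u_x$ and $\tilde g_t(u)=g_t(\tilde u)$. Write $P$ for any bound of the form $C\tau^C$.

Conjugating $\mathbf A$ by the exponential of a $\tau^{-1}$-Lipschitz function changes it by $O(1/\tau)$ in norm. Since $\mathbf A\ge0$, this gives $|e^{-s\mathbf A}(x,y)|\le Ce^{-|x-y|/\tau}$ for $s\le\tau$. The $(x,y)$ coefficient of the quadratic form $g_t$ is thus at most $Pe^{-(|t-x|+|t-y|)/\tau}$.

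Call a site *exceptional* if it is frozen or if $|u_x|>2\varepsilon$. Every exceptional site lies in a prism with $\pi=1$. The errors are as follows.

1. The terms of $L_0g_t$ altered by cutting off, or by omitting frozen derivatives, all contain an exceptional site. Since $|u_x|\le4\varepsilon$, $|D\tilde u|\le C$ and $|D^2\tilde u|\le C/\varepsilon$, they total at most $P(\varepsilon^2+T)[\pi]_\tau$.
2. The wall contributes nothing, because $\partial_y\tilde g_t=0$ wherever $\partial_yW\ne0$.
3. At a free site $y$, the rest of $\partial_y\mathcal H-(\mathbf Au)_y$ is at most $C\sum_{t'\ni y}(\varepsilon^2+\pi_{t'})\|u\|_{t'}$. By Cauchy–Schwarz, it contributes at most $P\varepsilon^2[\rho+\pi]_\tau$.
4. We have $T|\nabla\tilde g_t|^2\le PT[\rho]_\tau$.

Together these give

$$L\tilde g_t-T|\nabla\tilde g_t|^2\ge L_0g_t-P\varepsilon^2[\rho+\pi]_\tau.\tag{22}$$

*Step 5: choice of constants.* Every site belongs to six prisms. Apply (20), with weight $\tilde g_t$, to each component of $v$ on $t$. This adds to (18) one sixth of the bracket $\langle\cdot\rangle$ of the right side of (22).

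Using (19), first choose $\Gamma$ large enough to cancel $C_0\langle a_\bullet(u)\rangle$. Next choose $R$ so that the term $\Gamma R^{-2}[\rho]_R$ costs at most $\frac14c_0\langle\rho\rangle$. These two uses of (19) also cost $O(\varepsilon^2)a(v)$. The last term of (21) costs $\frac16c_0\langle\rho\rangle$.

By (19), the error in (22) costs at most $P\varepsilon^2\big(\langle\rho+\pi\rangle+a(v)\big)$. Take $\tau$ to be so small a positive power of $\beta$ that $P\varepsilon^2\to0$. The positive terms of (18) then absorb all these costs, leaving

$$\mathcal E(v)\ge\big(cT\ln\beta-CT-C\delta\big)\,\nu\Big[\sum_x|v_x|^2\Big].$$

This proves (17) for small $c_1$ and $T$.

*Step 6: decay.* The entries of $\mathcal H''$ between distinct sites are bounded and have finite range. Conjugate $L+\mathcal H''$ by the weight $e^{m|\cdot-y|}$ on the site index. Its symmetric part changes by $O(m^2)$, so it remains at least $T/2$ for $m=c\sqrt T$. By (16),

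$$|\operatorname{Cov}_\nu(\partial_x\mathcal H,\partial_y\mathcal H)|\le Ce^{-m|x-y|}.$$

The lemma follows from $\partial_x\partial_y\ln\mathcal Z=\beta^2\operatorname{Cov}_\nu(\partial_x\mathcal H,\partial_y\mathcal H)-\beta\,\nu(\partial_x\partial_y\mathcal H)$. ∎

### B. Large transverse components

*Proof of Theorem 2(c).* Let $f,f'$ be functions of the spins on prisms $t_1,t_2$, bounded by $1$. Suppose that $f$ is odd under the conjugation $u\mapsto\bar u$.

*Marking.* Sample a configuration from $\mu$. Mark every prism on which $z$ does not have one sign. Mark each other prism independently with probability

$$1-\exp\Big[-\beta W_t-\frac\beta6\sum_{x\in t}W(u_x)\Big].$$

A marked prism has a sign change or has $\|u\|_t>\varepsilon$. By Lemma 1, (7) and (10), it has $h_t\ge c\varepsilon^4-C\delta\ge c\varepsilon^4/2$. By (14), any $k$ given prisms are all marked with probability at most $q^k$, where

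$$q=\exp(-cT^{-1/5}).\tag{23}$$

Let $\mathcal F$ consist of the marked prisms, the prisms $t_1,t_2$, and all prisms outside a large hexagon. Condition on the marks, the signs of $z$ and the exterior spins. Integration over the free spins gives exactly $\mathcal Z$, because $h_t$ is even in $z$.

Every other factor in the density of the frozen spins depends on one prism of $\mathcal F$ or on one frozen site. Each such factor is invariant under conjugation.

*Decomposition of $\ln\mathcal Z$.* Order the finitely many frozen sites that enter $\mathcal Z$. Starting from zero, switch on their values one at a time. Let $U_x$ be the increment of $\ln\mathcal Z$ when $x$ is switched on.

Let $U_x^{(n)}$ be this increment with all values farther than $n$ from $x$ replaced by zero. Put $U_x^{(-1)}=0$ and $U_{x,n}=U_x^{(n)}-U_x^{(n-1)}$. Then

$$\ln\mathcal Z=\text{const}+\sum_x\sum_{n\ge0}U_{x,n}.$$

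Each $U_{x,n}$ depends only on frozen spins within distance $n$ of $x$, and is invariant under their simultaneous conjugation. Integrating the bound of Lemma 4 gives, for $n\ge1$,

$$\|U_{x,n}\|_\infty\le C\beta^2ne^{-mn}.$$

*Clusters.* Following Edwards and Sokal [16], write each factor as

$$e^U=e^{-\|U\|_\infty}+\big(e^U-e^{-\|U\|_\infty}\big).$$

Call $(x,n)$ *open* when the second term is selected. Given the spins, these selections are independent and have probabilities at most $2\|U_{x,n}\|_\infty$.

For a frozen site $x$, let $R_x$ be the maximum of $1$ and of all $n$ for which $(x,n)$ is open. The radii are conditionally independent, and $\mathbb Ee^{mR_x/2}\le\beta^C$. Link $x$ to every frozen site within distance $R_x$.

Given the open pairs, each nonconstant factor of the density involves a single linked cluster. Conjugating a cluster that does not meet the exterior therefore preserves the law. Since $f$ is odd,

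$$|\mu(ff')|\le\mathbb P(t_1\text{ is linked to }t_2\text{ or to the exterior}).\tag{24}$$

A shortest connection is a chain of distinct sites $x_0,\dots,x_k$ whose intermediate sites lie in marked prisms. Its length $\mathcal D=\sum_i|x_i-x_{i+1}|$ is at most $2\sum_iR_{x_i}$. By Markov's inequality and (23), a given chain has probability at most

$$\beta^{C(k+1)}\,e^{-m\mathcal D/4}\,\big(6q^{1/(3N)}\big)^{k-1}.$$

Keep a factor $e^{-m|x_0-x_k|/8}$, and use the remaining $e^{-m\mathcal D/8}$ to sum over positions. Each step costs a further power of $\beta$. The sum over $k$ converges, because $q$ is smaller than every power of $T$. Letting the hexagon grow, we obtain

$$|\mu(ff')|\le\beta^Ce^{-m|t_1-t_2|/8}.$$

This applies to $\kappa_t$ and to $\operatorname{Im}u_x$. The same argument with the symmetry $u\mapsto-\bar u$ applies to $\operatorname{Re}u_x$. ∎

## VII. Concluding remarks

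Under condition (2), we have determined the ground states of the frustrated film for every thickness $N\ge3$ and obtained the exact threshold (3). We have proved chiral order at low temperature for every $J_s<J_s^c$. Near the threshold, we have proved that the surface transition is distinct from the ferromagnetic one, and we have located it up to constant factors by (13).

The constants are not explicit and may depend on $N$. The separation of the transitions is proved only for small $\delta$, so the particular simulation at $J_s=-0.5$, $I_s=-0.1$ shown in [1] is not covered. Our estimates also leave open the critical exponents, the possibility of several nearby transitions within the window (13), and the case of quantum spins.
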